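\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Stability Proof for Checkerboard Patterns\\ in Lateral Inhibition Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In many developing tissues, a cell that commits to a fate signals the cells it touches not to follow. This {\it lateral inhibition} produces patterns that alternate from one cell to the next. Its best known instance, Delta-Notch signaling, was modeled in \cite{collier,sprinzak}. Arcak \cite{arcak} abstracted these models into a network of identical {\it monotone} input-output systems \cite{AS03}, each driven by the mean output of its neighbors. His central result \cite[Theorem 2]{arcak} concerns bipartite contact graphs. It states that a linearly stable period-two orbit of the steady-state map of one cell yields an asymptotically stable ``checkerboard'' pattern, for any number of cells and signaling species.

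The proof in \cite{arcak} symmetrizes the interconnection matrix and splits the Jacobian into spatial modes by a sequence of similarity transformations. Each mode is rewritten as a monotone positive feedback loop, to which a theorem of Enciso and Sontag \cite{ES05} is applied. The linear stability of an isolated cell is imported from \cite[Lemma 6.5]{AS04}, which rests on Perron-Frobenius theory for cones. Rufino Ferreira and Arcak \cite[Corollary 5.4]{RFA} later gave a second proof for cells with a scalar input and output. They derive it from a small-gain criterion for equitable graph partitions and from the equality of the $\mathcal{L}_2$-gain and the dc gain of a stable monotone linear system. A related compartmental model is treated in \cite{RFH}.

The purpose of this note is to prove the full multi-input, multi-output theorem without a decomposition of the graph, a feedback or small-gain theorem, or Perron-Frobenius theory. Given a mode of the linearized network that does not decay, we record the largest amplitude of each signal on each side of the bipartition. Averaging over neighbors cannot increase a maximum, and this forces all amplitudes to vanish. The argument needs one estimate for a single cell, which we derive directly from the hypotheses. Beyond calculus and linear algebra, we use only separation of convex sets, differentiability of flows, and stability by linearization.

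The ingredients have precedents. The entrywise bound of a transfer matrix by its dc gain is the {\it positive domination} property, which Rantzer \cite{rantzer} uses to obtain static tests for feedback stability; see \cite{TLU} for a version with general cones. The functional $q$ in Lemma \ref{cell} is the usual linear Lyapunov function for positive systems (see, {\it e.g.}, \cite{rantzer}), applied here to the difference of two nonlinear solutions. Inspecting the largest entries of an eigenvector is the device behind Gershgorin's theorem. Our contribution is to show that these elementary steps suffice for the whole result.

We first describe the model and establish the single-cell estimate, and then prove the theorem. The last two sections, which the proof does not need, obtain instability criteria from the same calculation and give a two-input example.

\section{Network Model and Preliminaries}
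Let $\mathcal{G}$ be a connected, undirected graph on the cells $1,\cdots,N$, $N\ge 2$, and let $d_i$ be the degree of cell $i$. Define $P=(p_{ik})$ by $p_{ik}=1/d_i$ when $i$ and $k$ are adjacent, and $p_{ik}=0$ otherwise. Thus:
\begin{equation}\label{avg}
p_{ik}\ge 0, \qquad \sum_k p_{ik}=1.
\end{equation}
The model of \cite{arcak} is:
\begin{eqnarray}
&&\dot{x}^i=f(x^i,u^i), \qquad y^i=h(x^i), \label{one}\\
&&u^i=\sum_k p_{ik}\,y^k, \label{two}
\end{eqnarray}
with states in $\mathcal{X}\subset\mathbb{R}^n$, inputs and outputs in $\mathcal{U}\subset\mathbb{R}^m$, and $f$, $h$ of class $C^1$. As usual, $C^1$ maps are understood to extend to open sets, and each of $\mathcal{X}$, $\mathcal{U}$ is understood to lie in the closure of its interior.\footnote{A convention of this kind is tacit in \cite{arcak}, where monotonicity is passed to the linearization: on sets without comparable points, Assumption \ref{mono} would be vacuous. Every open set, and every convex set with nonempty interior, qualifies.} Steady-states on the boundary are allowed.

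For vectors and matrices, $\le$ and $|\cdot|$ are taken entry by entry. We write $\|\cdot\|$ for the Euclidean norm and $\rho(\cdot)$ for the spectral radius. A matrix is {\it Hurwitz} if all its eigenvalues have negative real parts. The two hypotheses of \cite{arcak} on the cell (\ref{one}) are as follows.

\begin{assumption}\label{char}
Under any constant input $u^*\in\mathcal{U}$, the cell has a globally asymptotically stable steady-state $S(u^*)$, and $\partial f/\partial x$ is nonsingular at $(S(u^*),u^*)$. The maps $S$ and $T:=h\circ S$ are $C^1$.
\end{assumption}

\begin{assumption}\label{mono}
There is a closed, convex cone $K\subset\mathbb{R}^n$, with nonempty interior and $K\cap(-K)=\{0\}$, that has the following properties. If $x(t)$, $\hat{x}(t)$ are solutions with inputs $u(t)\le\hat{u}(t)$, and $\hat{x}(0)-x(0)\in K$, then $\hat{x}(t)-x(t)\in K$ for all $t\ge 0$. Moreover, $\hat{x}-x\in K$ implies $h(\hat{x})\le h(x)$.
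\end{assumption}

Both assumptions enter the stability proof only through the next lemma. It says that no oscillating or growing signal is amplified more than a constant one.

\begin{lemma}\label{cell}
Let Assumptions \ref{char} and \ref{mono} hold. Fix $u^*\in\mathcal{U}$ and $x^*=S(u^*)$, and let $A$, $B$, $C$ be the values of $\partial f/\partial x$, $\partial f/\partial u$, $\partial h/\partial x$ at $(x^*,u^*)$. Then $A$ is Hurwitz, and $H(s):=C(sI-A)^{-1}B$ satisfies:
\begin{equation}\label{dom}
|H(s)|\le -H(0)=-T'(u^*) \qquad \mbox{whenever } \mathrm{Re}\,s\ge 0.
\end{equation}
\end{lemma}

\noindent
{\it Proof:} Let $\phi_t$ be the flow of $\dot{x}=f(x,u^*)$. Its derivative at $x^*$ is $e^{At}$.

\smallskip\noindent
1) {\it $A$ is Hurwitz.} The convex hull of the unit vectors in $K$ is compact and omits the origin, so there is a row vector $\ell$ with $\ell z\ge 2\|z\|$ on $K$. Put $q:=-\ell A^{-1}$. The gradient of $qf(\cdot,u^*)$ equals $-\ell$ at $x^*$, and is therefore within distance $1$ of $-\ell$ on some ball about $x^*$.

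Take $z\in K$, an interior point $x$ of $\mathcal{X}$ near $x^*$, and a small $\epsilon>0$. By Assumption \ref{char}, the solutions $\phi_t(x+\epsilon z)$ and $\phi_t(x)$ stay in this ball, and their difference $\delta(t)$ tends to zero. By Assumption \ref{mono}, $\delta(t)\in K$. The mean value theorem gives $q\dot{\delta}\le-\ell\delta+\|\delta\|\le-\|\delta\|$ and, hence, for every $\tau>0$:
\begin{equation}
\int_0^\tau\|\delta(t)\|\,dt\le\int_0^\infty\|\delta(t)\|\,dt\le q\delta(0)=\epsilon\,qz.
\end{equation}
Divide by $\epsilon$, let $\epsilon\to 0$, and then let $x\to x^*$. Both limits are uniform on $[0,\tau]$, so $\int_0^\tau\|e^{At}z\|\,dt\le qz$. Since $\tau$ is arbitrary and $K$ spans $\mathbb{R}^n$, $e^{At}$ is absolutely integrable on $[0,\infty)$. Thus $A$ is Hurwitz.

\smallskip\noindent
2) {\it $Ce^{At}B\le 0$ for $t\ge 0$.} With states ordered by $K$, the map $\phi_t$ preserves order and $h$ reverses it. The map $f(x^*,\cdot)$ also preserves order, because the solutions leaving $x^*$ under constant inputs $u\le\hat{u}$ differ by $t\,[f(x^*,\hat{u})-f(x^*,u)]+o(t)\in K$. Taking difference quotients of these three maps at interior points, and passing to the limit as above, we get:
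\begin{equation}
B\,\mathbb{R}^m_{\ge 0}\subset K, \qquad e^{At}K\subset K, \qquad CK\subset-\mathbb{R}^m_{\ge 0}.
\end{equation}
Composing these inclusions proves the claim.

\smallskip\noindent
3) {\it The bound.} For $\mathrm{Re}\,s\ge 0$, the first two steps give:
\begin{equation}\label{laplace}
|H(s)|=\left|\int_0^\infty e^{-st}\,Ce^{At}B\,dt\right|\le-\int_0^\infty Ce^{At}B\,dt=-H(0).
\end{equation}
Finally, $f(S(u),u)\equiv 0$ yields $AS'(u^*)+B=0$, so that $T'(u^*)=CS'(u^*)=H(0)$. \hfill $\Box$

\section{Stability of Checkerboard Patterns}
Now let $\mathcal{G}$ be bipartite, so that the cells fall into two classes $\mathcal{I}_1$, $\mathcal{I}_2$ and every edge joins one class to the other. Suppose that $\mathbf{u}_1\neq\mathbf{u}_2$ in $\mathcal{U}$ satisfy:
\begin{equation}\label{orbit}
T(\mathbf{u}_1)=\mathbf{u}_2, \qquad T(\mathbf{u}_2)=\mathbf{u}_1,
\end{equation}
and consider the configuration:
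\begin{equation}\label{board}
x^i=S(\mathbf{u}_j), \qquad i\in\mathcal{I}_j, \quad j=1,2.
\end{equation}
All neighbors of a cell in $\mathcal{I}_j$ then have output $\mathbf{u}_j$, so (\ref{board}) is a steady-state. Exchanging the names of the two classes gives a second one. These are the checkerboard patterns, and the following is \cite[Theorem 2]{arcak}.

\begin{theorem}\label{main}
Let Assumptions \ref{char} and \ref{mono} hold, let $\mathcal{G}$ be bipartite, and let $\mathbf{u}_1$, $\mathbf{u}_2$ satisfy (\ref{orbit}). If
\begin{equation}\label{key}
\rho(T'(\mathbf{u}_1)T'(\mathbf{u}_2))<1,
\end{equation}
then both checkerboard patterns are asymptotically stable steady-states of (\ref{one})-(\ref{two}).
\end{theorem}

\noindent
{\it Proof:} Since the naming of the classes is arbitrary, it suffices to treat (\ref{board}). Let $A_j$, $B_j$, $C_j$, $H_j$ be as in Lemma \ref{cell} with $u^*=\mathbf{u}_j$. Write $G_j:=-T'(\mathbf{u}_j)\ge 0$ and $j':=3-j$. If $J$ is the Jacobian of the network at (\ref{board}), the equation $J\xi=s\xi$ reads:
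\begin{equation}\label{eig}
(sI-A_j)\,\xi^i=B_j\nu^i, \qquad \nu^i=\sum_{k\in\mathcal{I}_{j'}}p_{ik}\,C_{j'}\xi^k, \qquad i\in\mathcal{I}_j.
\end{equation}
Suppose it holds with $\mathrm{Re}\,s\ge 0$. Since $A_j$ is Hurwitz, $\xi^i=(sI-A_j)^{-1}B_j\nu^i$ and, therefore:
\begin{equation}\label{loop}
\nu^i=\sum_{k\in\mathcal{I}_{j'}}p_{ik}\,H_{j'}(s)\,\nu^k, \qquad i\in\mathcal{I}_j.
\end{equation}
Let $w_j\in\mathbb{R}^m_{\ge 0}$ be the entrywise maximum of $|\nu^i|$ over $i\in\mathcal{I}_j$. By (\ref{avg}) and (\ref{dom}), the right side of (\ref{loop}) is an average of vectors whose moduli are at most $G_{j'}w_{j'}$. Hence $w_1\le G_2w_2$ and $w_2\le G_1w_1$. Iterating, and using (\ref{key}), we obtain:
\begin{equation}
0\le w_2\le(G_1G_2)^r\,w_2\to 0 \qquad \mbox{as } r\to\infty.
\end{equation}
Thus $w_2=0$ and $w_1=0$, so every $\nu^i$ and every $\xi^i$ is zero. This shows that $J$ is Hurwitz, and (\ref{board}) is asymptotically stable by linearization. \hfill $\Box$

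\medskip
Of the matrix $P$ we used only (\ref{avg}) and the fact that $p_{ik}=0$ within each class. The theorem therefore remains true for weighted and directed contacts, where $P$ need not be diagonalizable.

\section{Instability Criteria}
Equation (\ref{loop}) can also be used to construct growing modes. Part (a) below recovers the criterion of \cite[Theorem 1]{arcak} for arbitrary graphs, and part (b) shows that the threshold in (\ref{key}) is sharp. Here we do use the Perron-Frobenius theorem, in the form that the spectral radius of an entrywise nonnegative matrix is one of its eigenvalues \cite{berman}.

\begin{proposition}
Under Assumptions \ref{char} and \ref{mono}, the Jacobian of (\ref{one})-(\ref{two}) has a positive eigenvalue:

(a) at the homogeneous steady-state $x^i=S(\mathbf{u}^*)$, where $T(\mathbf{u}^*)=\mathbf{u}^*$, if $P$ has a real eigenvalue $\lambda$ with $\lambda\,\rho(T'(\mathbf{u}^*))<-1$;

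(b) at the checkerboard pattern (\ref{board}), if $\rho(T'(\mathbf{u}_1)T'(\mathbf{u}_2))>1$.
\end{proposition}

\noindent
{\it Proof:} In case (a) let $M(s):=\lambda H(s)$, with $H$ taken at $\mathbf{u}^*$, and in case (b) let $M(s):=H_1(s)H_2(s)$. For real $s\ge 0$, Step 2 of Lemma \ref{cell} shows that $H(s)$, $H_1(s)$, $H_2(s)$ are nonpositive, so $M(s)\ge 0$. The continuous function $\rho(M(s))$ exceeds one at $s=0$ and tends to zero as $s\to\infty$. Hence $M(s)w=w$ for some $s>0$ and $w\neq 0$.

In case (b), set $\nu^i=H_2(s)w$ on $\mathcal{I}_1$ and $\nu^i=w$ on $\mathcal{I}_2$. This solves (\ref{loop}), so $\xi^i:=(sI-A_j)^{-1}B_j\nu^i$ solves (\ref{eig}), and $\xi\neq 0$ because $\nu\neq 0$. In case (a), the same equations apply with the class indices removed, and we set $\nu^i=v_iw$, where $Pv=\lambda v$ and $v\neq 0$. \hfill $\Box$

\section{Example: A Notch Model with Two Signals}
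The case $m>1$ arises when a cell senses both the Delta ligand and the Notch receptor of its neighbors. With inputs $u=(u_D,u_N)$, the variant of \cite{sprinzak} studied in \cite{arcak} is:
\begin{equation}
\dot{x}_1=\beta-(\gamma+\kappa u_D)x_1, \qquad \dot{x}_2=g(x_3-x_1)-(\gamma+\kappa u_N)x_2, \qquad \dot{x}_3=\beta-\gamma x_3,
\end{equation}
with output $y=(x_2,x_1)$. Here $\beta,\gamma,\kappa>0$, and $g$ is positive, nonincreasing and $C^1$. The sets $\mathcal{X}=\{x\ge 0: x_3\ge x_1\}$ and $\mathcal{U}=\mathbb{R}^2_{\ge 0}$ are convex with nonempty interior, and Assumptions \ref{char} and \ref{mono} are verified in \cite[Proposition 3]{arcak}. Since the steady-state value of $x_1$ does not depend on $u_N$, we have:
\begin{equation}
G_j=\begin{bmatrix}a_j&b_j\\ c_j&0\end{bmatrix}, \qquad
G_1G_2=\begin{bmatrix}a_1a_2+b_1c_2&a_1b_2\\ a_2c_1&b_2c_1\end{bmatrix},
\end{equation}
with $a_j,b_j,c_j\ge 0$. The eigenvalues of a nonnegative $2\times 2$ matrix are real, and each diagonal entry lies between them. Thus (\ref{key}) holds exactly when $b_2c_1<1$ and $\det(I-G_1G_2)>0$, that is:
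\begin{equation}
b_2c_1<1, \qquad a_1a_2<(1-b_1c_2)(1-b_2c_1).
\end{equation}
These two inequalities guarantee stable checkerboard patterns on every bipartite contact graph, including weighted and directed ones.

\end{document}
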